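\documentclass[twocolumn,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\VV}{|V_{\tau N}|^2}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}

\begin{document}

\title{New Limits on the Mixing Parameter $\VV$ for Heavy Neutrinos\\
from Higgs Rates and the Vacuum Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy neutrino $N$ that mixes only with the tau flavour is hard to see directly. For masses between 80 and 1000 GeV, the best limit on its mixing, $\VV<1.8\times10^{-3}$, comes from a global fit to precision data. We improve this limit in two ways. First, the decay $h\to\nu N$ dilutes the diphoton and four-lepton Higgs peaks, and the decay products of $N$ cannot refill them. Combining these rates with $Z$-pole and tau data gives $\VV<1.3$, $1.4$ and $1.6\times10^{-3}$ at 95\% C.L. for $m_N=80$, 90 and 100 GeV, for either a Dirac or a Majorana $N$. Second, we consider a Majorana $N$ in the pure Type-I seesaw model, with all other singlets heavier than a scale $\Lambda$ between 1 and 100 TeV. The smallness of the active neutrino masses and the lifetime of the electroweak vacuum then require $\VV<1.6\times10^{4}\GeV^2/(m_N\Lambda)$, for any number of singlets and any amount of fine-tuning. This is 24 times stronger than the known perturbativity bound. If $N$ is the only singlet within the kinematic reach of a 100 TeV collider, the two results improve the current limit at every mass from 80 to 1000 GeV, reaching $1.6\times10^{-4}$ at 1000 GeV.
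\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Flavour oscillations show that neutrinos have masses, which the standard model (SM) does not provide. The Type-I seesaw mechanism~\cite{seesaw} generates them by adding fermion singlets. These appear as heavy neutrinos $N$, whose interactions with the flavour $\ell$ are set by the mixing parameters $|V_{\ell N}|^2$. The least constrained case is $\VV\neq0$ with $|V_{eN}|^2=|V_{\mu N}|^2=0$.

Bai, Mao and Wang~\cite{Bai} study this case for $m_N$ between 10 and 1000 GeV. They obtain $\VV\lesssim5\times10^{-3}$ for $m_N>m_Z$ from electroweak precision data (EWPD). They also forecast the reach of $pp\to\tau^\pm\tau^\pm jj$ at 14 and 100 TeV, in a Type-I seesaw model where a single Majorana $N$ is light enough to be produced. At the HL-LHC this reach is $5.3\times10^{-2}$ for $m_N=100$ GeV. Ref.~\cite{Cheung} gives forecasts for other final states.

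Direct searches have since been performed by CMS~\cite{CMStau} and ATLAS~\cite{ATLAStau}. The latter reaches $\VV=0.30$ at 900 GeV, and above the $W$ mass both are much weaker than the indirect limits. The strongest indirect limit known to us that does not assume a fixed number of singlets is that of Ref.~\cite{Blennow}. It finds $\eta_{\tau\tau}<8.9\times10^{-4}$ at 95\% C.L. for the non-unitarity parameter $\eta_{\tau\tau}=\VV/2$, that is,
\begin{equation}
\VV<1.8\times10^{-3}.
\label{eq:best}
\end{equation}

Our first constraint builds on the decay $h\to\nu N$~\cite{Pilaftsis}. Refs.~\cite{Dev,Cely,Das} use it to limit heavy neutrinos with LHC data, mainly for the electron and muon flavours. Ref.~\cite{Antusch} uses the dilution of the diphoton rate in Run 1, and Ref.~\cite{portals} uses the inclusive signal strength to limit effective operators. We apply the dilution argument to the two channels that $N$ cannot contaminate, include data up to Run 3, and combine them with the precision data in one likelihood.

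Our second constraint builds on Asaka and Tsuyuki~\cite{Asaka}. They observe that heavier singlets must cancel the contribution of $N$ to the active neutrino masses, and they bound the mixing by requiring the Yukawa couplings of those singlets to be perturbative. The same cancellation underlies the recent model of Ref.~\cite{Han}. It is not stable under loop corrections unless lepton number is nearly conserved~\cite{Kersten,Moffat}, so much stronger bounds follow if fine-tuning is forbidden. We do not forbid it. Separately, Refs.~\cite{Casas,Khan,DelleRose,Bambhaniya,Chauhan} limit neutrino Yukawa couplings through the stability of the vacuum. For degenerate singlets, Ref.~\cite{Chauhan} finds that this beats EWPD only for $m_N>1$ TeV. We derive a vacuum bound that holds for an arbitrary singlet spectrum and join it to the cancellation condition. It then becomes useful down to $m_N\simeq100$ GeV.

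Sec.~\ref{sec:EWPD} updates the constraints from $Z$-boson and tau decays. Secs.~\ref{sec:higgs} and~\ref{sec:vac} derive those from Higgs rates and from the vacuum lifetime. The limits are collected in Sec.~\ref{sec:result} and discussed in Sec.~\ref{sec:sum}, and two appendices give the details. All numbers follow from the quoted published inputs and the formulas shown; no simulation is used.

\section{Constraints from $Z$-boson and tau decays}
\label{sec:EWPD}

We write $\epsilon\equiv\VV$ and work to first order in $\epsilon$. Muon decay, and hence $G_F$, is unaffected. Let $\Gamma_\nu=167.15$ MeV be the SM width of the $Z$ into one neutrino flavour. The width into light neutrinos falls by $2\epsilon\Gamma_\nu$. The new width into $\nu N$ is $2\epsilon\Gamma_\nu f(m_N/m_Z)$, where
\begin{equation}
f(x)=(1-x^2)^2\,(1+x^2/2)
\end{equation}
for $x<1$, and $f=0$ otherwise.

DELPHI limits the branching ratio of the new mode to about $1.3\times10^{-6}$ for $m_N$ between 3.5 and 50 GeV~\cite{DELPHI}. The limit weakens rapidly at larger masses, and we do not use it for $m_N\geq80$ GeV.\footnote{Ref.~\cite{Bai} applies the value $1.3\times10^{-6}$ up to $m_Z$, and its expression for $f$ has only one power of $1-x^2$. Both choices overstate the constraint near $m_Z$.}

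The total width and the hadronic pole cross section become
\begin{align}
\Gamma_Z/\Gamma_{Z,\rm SM}&=1-0.134\,(1-f)\,\epsilon,\\
\sigma_H/\sigma_{H,\rm SM}&=1+0.268\,(1-f)\,\epsilon .
\end{align}
With the corrected LEP luminosity~\cite{Janot}, the fit in Appendix~\ref{app:Z} gives
\begin{equation}
(1-f)\,\epsilon=(-0.78\pm3.00)\times10^{-3}.
\label{eq:Z}
\end{equation}

Every partial width of the tau is multiplied by $1-\epsilon$. The universality ratios $g_\tau/g_\mu$ and $g_\tau/g_e$ therefore both equal $1-\epsilon/2$, while $g_\mu/g_e=1$. From leptonic tau decays, HFLAV~\cite{HFLAV} finds $1.0016(14)$, $1.0018(14)$ and $1.0002(11)$ for these three ratios. The third is the quotient of the first two. Hence the mean of the first two, $1.0017$, has variance $0.0014^2-0.0011^2/4$.

The decays to $\pi\nu$ and $K\nu$ give $g_\tau/g_\mu=0.996(4)$ and $0.986(8)$~\cite{HFLAV}. These two values and the leptonic mean share an error of $0.0009$ from the tau lifetime. Their average, with this common error, is $1.00121\pm0.00127$, so that
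\begin{equation}
\epsilon=(-2.41\pm2.53)\times10^{-3}.
\label{eq:tau}
\end{equation}

\section{Constraints from Higgs rates at $pp$ colliders}
\label{sec:higgs}

\subsection{The signal process}

The Yukawa interaction that generates the mixing also gives the vertex $-(m_N/v)V_{\tau N}\,h\,\bar\nu_LN_R+{\rm h.c.}$, with $v=246.22$ GeV. For each of the two conjugate final states, the spin-summed squared amplitude is $\epsilon\,m_N^2(m_h^2-m_N^2)/v^2$. Their sum gives, for a Dirac or a Majorana $N$ lighter than $h$,
\begin{equation}
\Gamma_{h\to\nu N}=\frac{\epsilon\,m_N^2m_h}{8\pi v^2}\,(1-r)^2,
\qquad r=\frac{m_N^2}{m_h^2}.
\end{equation}
With $m_h=125.1$ GeV and $\Gamma_{h,\rm SM}=4.10$ MeV~\cite{YR4},
\begin{equation}
\frac{\Gamma_{h\to\nu N}}{\Gamma_{h,\rm SM}}=K\epsilon,
\qquad K=313.4\;r(1-r)^2 .
\end{equation}
We set $K=0$ for $m_N>m_h$.

Because the Higgs boson is so narrow, $K$ is as large as 45 at $m_N=80$ GeV. The production cross sections and the SM partial widths receive no such enhancement; their relative changes are at most of order $\epsilon$. The rate of each SM decay mode, relative to its SM value, is therefore
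\begin{equation}
\mu_h=\frac{1}{1+K\epsilon}.
\label{eq:mu}
\end{equation}

\subsection{Contamination from $N$ decays}

Eq.~(\ref{eq:mu}) can be compared with a measurement only if $h\to\nu N$ events do not enter it. This fails for the $WW$ and $\tau\tau$ channels. For example, about 3\% of $N$ decays give $e\mu$ plus neutrinos through $N\to\tau W^{(*)}$, compared with about 0.5\% of SM Higgs decays through $h\to WW^*$. Before cuts, $N$ thus adds more $e\mu$ events than the dilution removes. The inclusive signal strengths~\cite{CMScomb,ATLAScomb} contain these channels, so we do not use them.

The $\gamma\gamma$ and $4\ell$ rates are instead read from narrow peaks at $m_h$. In $h\to\nu N$, all visible particles come from $N$, so their invariant mass is at most $m_N$. For $m_N\leq110$ GeV they lie well below the peak. Accidental combinations with leptons from an associated $Z$ boson or top quark do not peak. Eq.~(\ref{eq:mu}) therefore applies to these two channels without any knowledge of the acceptance for $N$.

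\subsection{Data analysis}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{llcc}
data & channel & $\mu_h$ & weight\\
\hline
ATLAS+CMS, Run 1~\cite{Run1} & $\gamma\gamma$ & $1.14\pm0.19$ & 31\\
ATLAS+CMS, Run 1~\cite{Run1} & $4\ell$ & $1.29\pm0.26$ & 16\\
ATLAS, Run 2~\cite{Agg} & $\gamma\gamma$ & $1.04\pm0.10$ & 156\\
CMS, Run 2~\cite{Cgg} & $\gamma\gamma$ & $1.12\pm0.09$ & 222\\
ATLAS, Run 2~\cite{A4l} & $4\ell$ & $1.01\pm0.11$ & 118\\
CMS, Run 2~\cite{C4l} & $4\ell$ & $0.94\pm0.11$ & 118\\
ATLAS, Run 3~\cite{A4l3} & $4\ell$ & $0.99\pm0.13$ & 75\\
\end{tabular}
\end{ruledtabular}
\caption{Signal strengths with total errors $\sigma_i$. The larger side of an asymmetric error is used. The weights are $1/(\sigma_i^2-0.06^2)$.}
\label{tab:mu}
\end{table}

Table~\ref{tab:mu} lists the inputs, which we treat as Gaussian. Their errors include a theoretical uncertainty of about 6\% on the SM rate. We take this part to be fully correlated among all entries, so that averaging does not reduce it. The weighted mean is $1.048$, with an independent error of $0.037$ and $\chi^2=4.1$ for six degrees of freedom. Restoring the common error gives
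\begin{equation}
\mu_h=1.048\pm0.070 .
\label{eq:muexp}
\end{equation}

All our limits satisfy $K\epsilon\leq0.06$. In that range $1-\mu_h\geq K'\epsilon$, with $K'=K/1.06$. The linear model $\mu_h=1-K'\epsilon$ thus understates the deficit and gives conservative upper limits.

Eqs.~(\ref{eq:Z}), (\ref{eq:tau}) and (\ref{eq:muexp}) are independent. Their combined estimate $\hat\epsilon\pm\sigma$, in units of $10^{-3}$, is given by
\begin{align}
\frac{1}{\sigma^2}&=\frac{(1-f)^2}{3.00^2}+\frac{1}{2.53^2}+\frac{K'^2}{70^2},
\label{eq:sig}\\
-\frac{\hat\epsilon}{\sigma^2}&=\frac{0.78\,(1-f)}{3.00^2}+\frac{2.41}{2.53^2}+\frac{48K'}{70^2}.
\end{align}

We impose $\epsilon\geq0$ with the Feldman--Cousins construction~\cite{FC}. This is the Gaussian version of the calibrated test statistic behind Eq.~(\ref{eq:best}). For $z=\hat\epsilon/\sigma\leq0$, the 95\% C.L. limit is $\epsilon<k\sigma$, where
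\begin{equation}
\Phi(z-k)+\Phi\!\left(-\sqrt{k^2-2zk}\right)=0.05
\label{eq:FC}
\end{equation}
and $\Phi$ is the normal distribution function. For $z=0$, $-0.9$, $-1.0$, $-1.1$ and $-1.2$ one has $k=1.96$, $1.17$, $1.10$, $1.04$ and $0.97$.

\section{Constraints from the vacuum lifetime}
\label{sec:vac}

We now consider a Majorana $N$ with $m_N\leq1$ TeV and no nearby partner, as in the same-sign searches of Refs.~\cite{Bai,ATLAStau}. We make two assumptions.

(i) The theory is the SM plus any number of singlets, with masses $M_i$ and Yukawa couplings $Y_{\ell i}$. It is perturbative up to $10^{16}$ GeV, with $\sum_i|Y_{\tau i}|^2\leq4\pi$. No other new physics alters the Higgs potential up to field values of about $10^{17}$ GeV.

(ii) Every singlet other than $N$ has $M_i\geq\Lambda\geq1$ TeV.

The spectrum, phases and flavour structure of the heavier singlets are otherwise free.

\subsection{The cancellation condition}

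The $\tau\tau$ entry of the active neutrino mass matrix is
\begin{equation}
-m_{\tau\tau}=V_{\tau N}^2\,m_N+\frac{v^2}{2}\sum_{i\neq N}\frac{Y_{\tau i}^2}{M_i}.
\end{equation}
For the mixings of interest the first term is of order $0.1$ GeV, whereas $|m_{\tau\tau}|<1$ eV. Neglecting $m_{\tau\tau}$, the triangle inequality gives~\cite{Asaka}
\begin{equation}
\epsilon\,m_N\leq\frac{v^2}{2}\sum_{i\neq N}\frac{|Y_{\tau i}|^2}{M_i}.
\label{eq:sum}
\end{equation}
Each coupling is evaluated at the mass of its own singlet.

Loop corrections move the point at which the cancellation occurs, but they cannot remove the need for it. Appendix~\ref{app:RG} shows that the leading logarithms make the true bound stronger than Eq.~(\ref{eq:sum}). The remaining corrections are at the per cent level.

\subsection{The bound on the Yukawa couplings}

Let $\lambda(\mu)$ be the running Higgs quartic coupling, with $V\supset\lambda|H|^4$. Where $\lambda<0$, bubbles of size $1/\mu$ nucleate at a rate per unit volume of about $\mu^4e^{-S}$, with $S=8\pi^2/(3|\lambda|)$~\cite{Isidori}. Our past light cone has volume $e^{376.1}\GeV^{-4}$~\cite{Chauhan}. The survival of the vacuum therefore requires $S>376.1+4\ln(\mu/{\rm GeV})$. At $\mu=10^{16}$ GeV this reads $S>523$, or
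\begin{equation}
\lambda(10^{16}\GeV)>-0.0503 .
\label{eq:life}
\end{equation}

The singlets drive $\lambda$ downwards. Unlike their contributions to $m_{\tau\tau}$, these effects cannot cancel one another. Define
\begin{equation}
\Sigma=\sum_{M_i\leq10^8\GeV}|Y_{\tau i}|^2 .
\end{equation}
In Appendix~\ref{app:RG} we show from the one-loop renormalisation group equations that, for every spectrum and flavour structure,
\begin{equation}
\Sigma\geq0.5\quad\Longrightarrow\quad\lambda(10^{16}\GeV)\leq-0.058 .
\label{eq:lemma}
\end{equation}
In that derivation each SM input is moved by two standard deviations in the direction that favours stability.

The value $\lambda=-0.058$ gives $S=454$, so the decay rate would be too large by a factor of about $e^{69}$. This leaves room for the terms we have omitted. Two-loop running and finite thresholds shift $\lambda$ by an amount of order $\Sigma^2/16\pi^2\approx0.002$ at $\Sigma=0.5$, against a margin of $0.008$. For larger $\Sigma$ the instability sets in at lower scales. Gravity adds $256\pi^3(1+6\xi)^2\mu^2/(45\lambda^2M_{\rm Pl}^2)\approx0.035\,(1+6\xi)^2$ to $S$~\cite{Chauhan}. This is harmless for a non-minimal coupling $|\xi|\lesssim3$, which we include in assumption (i).

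We conclude that $\Sigma<0.5$. As a cross-check, the numerical study of low-scale seesaw models in Ref.~\cite{DelleRose} excludes ${\rm Tr}\,Y^\dagger Y\gtrsim0.4$. Little is therefore lost by allowing an arbitrary spectrum.

\subsection{The bound on the mixing}

Splitting the sum in Eq.~(\ref{eq:sum}) at $10^8$ GeV gives
\begin{equation}
\epsilon\,m_N<\frac{v^2}{2}\left(\frac{0.5}{\Lambda}+\frac{4\pi}{10^8\GeV}\right).
\label{eq:general}
\end{equation}
For $\Lambda\leq100$ TeV the right-hand side is at most $1.56\times10^4\GeV^2/\Lambda$. Rounding up to cover the per cent corrections, we obtain
\begin{equation}
\VV<1.6\times10^{-4}\left(\frac{1\TeV}{m_N}\right)\left(\frac{100\TeV}{\Lambda}\right).
\label{eq:main}
\end{equation}

For comparison, the perturbativity argument of Ref.~\cite{Asaka}, with one heavier singlet and $|Y|^2<4\pi$, gives $3.8\times10^{-3}$ in place of $1.6\times10^{-4}$. For $\Lambda\leq100$ TeV, that bound is weaker than Eq.~(\ref{eq:best}) at all masses up to 1 TeV.

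\section{Results}
\label{sec:result}

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_N$ [GeV] & $K$ & $\hat\epsilon\pm\sigma$ & data & vacuum\\
\hline
80 & 44.8 & $-1.41\pm1.27$ & {\bf 1.31} & 2.0\\
85 & 41.9 & $-1.46\pm1.31$ & {\bf 1.35} & 1.9\\
90 & 37.8 & $-1.54\pm1.38$ & {\bf 1.41} & 1.8\\
95 & 32.4 & $-1.67\pm1.48$ & {\bf 1.50} & {\bf 1.7}\\
100 & 26.1 & $-1.80\pm1.60$ & {\bf 1.63} & {\bf 1.6}\\
110 & 12.5 & $-1.96\pm1.84$ & 1.95 & {\bf 1.5}\\
200 & 0 & $-1.73\pm1.93$ & 2.27 & {\bf 0.80}\\
300 & 0 & $-1.73\pm1.93$ & 2.27 & {\bf 0.53}\\
500 & 0 & $-1.73\pm1.93$ & 2.27 & {\bf 0.32}\\
1000 & 0 & $-1.73\pm1.93$ & 2.27 & {\bf 0.16}\\
\end{tabular}
\end{ruledtabular}
\caption{Estimates of $\VV$ and upper limits on it, in units of $10^{-3}$. ``Data'' is the 95\% C.L. limit from Higgs, $Z$-boson and tau measurements. ``Vacuum'' is Eq.~(\ref{eq:main}) with $\Lambda=100$ TeV. Bold entries improve on Eq.~(\ref{eq:best}).}
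\label{tab:res}
\end{table}

Table~\ref{tab:res} shows both limits. The limit from data improves on Eq.~(\ref{eq:best}) between 80 and 100 GeV, by up to a factor of 1.4. It does not depend on whether $N$ is Dirac or Majorana, or on the assumptions of Sec.~\ref{sec:vac}.

The gain comes from the Higgs rates. Without them, our inputs give $2.3\times10^{-3}$. This is somewhat weaker than Eq.~(\ref{eq:best}), which uses earlier tau averages and lets all three flavours vary. Like that limit, ours profits from a best fit in the unphysical region, here by $1.1\sigma$. A comparison free of fluctuations is the median expected limit $1.96\,\sigma$, which the Higgs rates lower from $3.9\times10^{-3}$ to $2.5\times10^{-3}$ at 80 GeV.

The observed limit at 80 GeV is stable under changes of the Higgs average. It becomes $1.2\times10^{-3}$ or $1.4\times10^{-3}$ if the common error is set to 5\% or 7\%, and $1.4\times10^{-3}$ if Run 1 is dropped. If the HL-LHC reduces the error in Eq.~(\ref{eq:muexp}) to $0.025$, Eq.~(\ref{eq:sig}) gives expected limits of $1.1\times10^{-3}$ at 80 GeV and $1.8\times10^{-3}$ at 100 GeV. The latter is 30 times below the HL-LHC forecast of Ref.~\cite{Bai}.

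The vacuum limit improves on Eq.~(\ref{eq:best}) when $m_N\Lambda>9\TeV^2$. Ref.~\cite{Bai} assumes that no second singlet can be produced at the colliders it studies, but gives no value for $\Lambda$. In Table~\ref{tab:res} we read this condition kinematically and set $\Lambda=\sqrt s=100$ TeV. The better of our two limits then lies below Eq.~(\ref{eq:best}) at every mass from 80 to 1000 GeV. At 1000 GeV it is 11 times stronger than Eq.~(\ref{eq:best}), and about 30 times stronger than the limit of Ref.~\cite{Bai}. For $\Lambda=14$ TeV the improvement starts at 640 GeV, and the limit at 1000 GeV is $1.1\times10^{-3}$.

\section{Summary and discussion}
\label{sec:sum}

We have derived two new limits on a heavy neutrino that mixes with the tau flavour alone. Higgs peak rates combined with $Z$-boson and tau data give $\VV<(1.3$--$1.6)\times10^{-3}$ for $m_N$ between 80 and 100 GeV. For a Majorana $N$ without light partners, the vacuum lifetime gives Eq.~(\ref{eq:main}), which strengthens as $1/m_N$ where the precision limit is flat.

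The two results differ in kind. The first is an experimental limit, obtained from a Gaussian combination of published measurements. The second is a consistency condition of the pure Type-I seesaw model. It does not apply to a pseudo-Dirac pair, and it can be evaded by new bosons that stabilise the Higgs potential. In those cases we do not improve on Eq.~(\ref{eq:best}) above about 105 GeV. We also claim no improvement below 80 GeV, where direct searches take over.

Eq.~(\ref{eq:main}) can also be read as a prediction. A Majorana $N$ found at $m_N=1$ TeV with $\VV=10^{-3}$ would imply either a second singlet below 16 TeV or physics beyond the Type-I seesaw model. The derivation uses no special property of the tau, so the same bound holds for mixing with the electron or the muon alone.

\appendix

\section{The $Z$-pole fit}
\label{app:Z}

We use $\Gamma_Z=2495.5(2.3)$ MeV, $\sigma_H=41480.2(32.5)$ pb and $R_\ell=20.7666(247)$. The correlations are $-0.325$ for $(\Gamma_Z,\sigma_H)$, $0.196$ for $(\sigma_H,R_\ell)$ and $0.004$ for $(\Gamma_Z,R_\ell)$~\cite{Janot}. The SM predictions are $2493.9(9)$ MeV, $41485(8)$ pb and $20.733(10)$~\cite{Blennow}. Their errors come mainly from $\alpha_s$, so we take them to be fully correlated, with signs $(+,-,+)$.

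In units of (MeV, pb, $10^{-3}$), the residuals are $d=(1.6,-4.8,33.6)$ and the total covariance is
\begin{equation}
{\cal C}=\begin{pmatrix}6.10&-31.5&9.2\\-31.5&1120&77\\9.2&77&710\end{pmatrix}.
\end{equation}
A value $(1-f)\epsilon=10^{-3}$ shifts the predictions by $a=(-0.334,11.12,0)$. One finds $a^T{\cal C}^{-1}a=0.111$ and $a^T{\cal C}^{-1}d=-0.086$, which gives Eq.~(\ref{eq:Z}).

\section{Bounds on the running couplings}
\label{app:RG}

\subsection{Equations}

Let $P=YY^\dagger$ be the $3\times3$ flavour matrix built from the singlets lighter than $\mu$. It is positive semidefinite, and each threshold adds a positive semidefinite term to it. Define
\begin{equation}
w=P_{\tau\tau},\quad T={\rm Tr}P,\quad Q={\rm Tr}P^2,\quad u=y_t^2 .
\end{equation}
A dot denotes $d/dt$, with $t=\ln\mu/16\pi^2$. Neglecting the small SM Yukawa couplings, the one-loop equations are~\cite{Casas,AKLR}
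\begin{align}
\dot P&=3P^2+(6u+2T-G)P,\\
\dot u&=u\,(9u+2T-D),\\
\dot\lambda&=24\lambda^2+\lambda(12u+4T-2G)-6u^2-2Q+C,
\label{eq:lam}
\end{align}
where
\begin{align}
G&=\tfrac92g^2+\tfrac32g'^2,\qquad
D=16g_s^2+\tfrac92g^2+\tfrac{17}{6}g'^2,\nonumber\\
C&=\tfrac38\left[2g^4+(g^2+g'^2)^2\right].
\end{align}
The quantities $g_s^{-2}$, $g^{-2}$ and $g'^{-2}$ are linear in $t$, with slopes $14$, $19/3$ and $-41/3$. It follows that $G$, $D$ and $C$ decrease up to $10^{16}$ GeV, and that $G>1.5$ throughout.

Since $(P^2)_{\tau\tau}\geq w^2$ and $T\geq w$, we have
\begin{equation}
\dot w\geq w(5w+6u-G),\qquad \dot u\geq u(9u+2w-D).
\label{eq:coop}
\end{equation}
Since $Q\geq T^2/3$ and $Q\geq w^2+(T-w)^2/2$, maximising over $T$ gives
\begin{align}
4\lambda T-2Q&\leq6\lambda^2,\label{eq:i1}\\
4\lambda T-2Q&\leq4\lambda w-2w^2+4\lambda^2 .\label{eq:i2}
\end{align}
These inequalities remove all dependence on the number of singlets and on their other couplings.

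\subsection{Running below $10^8$ GeV}

Table~\ref{tab:SM} gives the SM trajectory of Ref.~\cite{Huang}, which uses $M_t=172.4(7)$ GeV and $\alpha_s(m_Z)=0.1179(10)$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccc}
$\mu$ & $u_{\rm SM}$ & $\lambda_{\rm SM}$ & $G$\\
\hline
$m_Z$ & 0.919--0.953 & 0.138--0.141 & 2.10\\
$10^5$ GeV & 0.492--0.521 & 0.045--0.055 & 1.92\\
$10^8$ GeV & 0.335--0.360 & 0.007--0.024 & 1.78\\
\end{tabular}
\end{ruledtabular}
\caption{SM couplings~\cite{Huang}, with ranges of two standard deviations. At $10^8$ GeV one also has $g_s^2\leq0.519$, $g^2\leq0.345$ and $g'^2\leq0.1514$.}
\label{tab:SM}
\end{table}

Because $T\geq0$, we have $u\geq u_{\rm SM}$. The table then shows that $6u>G$ on both of its intervals. By Eq.~(\ref{eq:coop}), $w$ does not decrease between thresholds, so $w(10^8\GeV)\geq\Sigma$.

Next let $\delta=\lambda-\lambda_{\rm SM}$. The right-hand side of Eq.~(\ref{eq:lam}) decreases with $u$ when $u>\lambda$. With Eq.~(\ref{eq:i1}), this gives
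\begin{equation}
\dot\delta\leq\left[24(\lambda+\lambda_{\rm SM})+12u_{\rm SM}-2G\right]\delta+6\lambda^2 .
\end{equation}
We need this only where $\delta>0$, and there $\lambda>0$.

The first interval has length $\Delta t=0.0444$. On it $\lambda$ cannot rise through $0.141$, because Eqs.~(\ref{eq:lam}) and (\ref{eq:i1}) give $\dot\lambda<0$ at that value. Hence $\dot\delta\leq14.4\,\delta+0.12$, and $\delta(10^5\GeV)\leq0.0075$.

The second interval has length $0.0438$, and on it $\lambda\leq0.063$ for the same reason. Hence $\dot\delta\leq5.6\,\delta+0.024$, and $\delta(10^8\GeV)\leq0.011$.

If $\Sigma\geq0.5$, the couplings at $10^8$ GeV therefore satisfy
\begin{equation}
w\geq0.5,\qquad u\geq0.335,\qquad\lambda\leq0.035 .
\end{equation}

\subsection{Running from $10^8$ to $10^{16}$ GeV}

We divide this range at $\mu_n=10^{8+2n}$ GeV into four steps of length $\Delta=0.029163$. Table~\ref{tab:steps} lists upper bounds $G_n$, $D_n$ and $C_n$, each valid on the step that starts at $\mu_n$.

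\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$ & 0 & 1 & 2 & 3 & 4\\
\hline
$G_n$ & 1.78 & 1.71 & 1.64 & 1.59 & \\
$D_n$ & 10.29 & 8.77 & 7.70 & 6.91 & \\
$C_n$ & 0.182 & 0.168 & 0.156 & 0.148 & \\
$u_n$ & 0.335 & 0.274 & 0.232 & 0.202 & 0.179\\
$w_n$ & 0.500 & 0.535 & 0.573 & 0.615 & 0.662\\
$F_n$ & 0.903 & 0.826 & 0.829 & 0.883 & \\
$L_n$ & 0.147 & 0.047 & 0.017 & 0.017 & \\
$\lambda_n$ & 0.0350 & 0.0130 & $-0.0097$ & $-0.0333$ & $-0.0585$\\
\end{tabular}
\end{ruledtabular}
\caption{Bounds used to derive Eq.~(\ref{eq:lemma}). Each entry is rounded in the direction that weakens the result.}
\label{tab:steps}
\end{table}

The listed values of $u_n$ and $w_n$ satisfy
\begin{align}
\ln(u_{n+1}/u_n)&\leq(9u_{n+1}+2w_n-D_n)\,\Delta,\\
\ln(w_{n+1}/w_n)&\leq(5w_n+6u_{n+1}-G_n)\,\Delta .
\end{align}
Let $\tilde u(t)$ and $\tilde w(t)$ interpolate these values exponentially. On step $n$ we have $\tilde u\geq u_{n+1}$ and $\tilde w\geq w_n$, so $\tilde u$ and $\tilde w$ obey Eq.~(\ref{eq:coop}) with the inequalities reversed. Each right-hand side in Eq.~(\ref{eq:coop}) increases with the other variable, and further thresholds only raise $w$. The comparison theorem for such systems then gives $u\geq\tilde u$ and $w\geq\tilde w$.

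Now insert Eq.~(\ref{eq:i2}) into Eq.~(\ref{eq:lam}). The result decreases with $u$ and $w$ when both exceed $\lambda$. Thus $\lambda\leq\bar\lambda$, where $\bar\lambda$ starts at $0.035$ and solves
\begin{equation}
\dot{\bar\lambda}=\bar\lambda\,(28\bar\lambda+A)-(6\tilde u^2+2\tilde w^2-C),
\label{eq:bar}
\end{equation}
with $A=12\tilde u+4\tilde w-2G$. The table and $G>1.5$ give $1.4\leq A\leq3.2$.

The right-hand side of Eq.~(\ref{eq:bar}) is negative for $-0.06\leq\bar\lambda\leq0.035$. If $\bar\lambda$ reaches $-0.06$, it stays below that value and Eq.~(\ref{eq:lemma}) holds. Otherwise, suppose that $\bar\lambda(\mu_n)\leq\lambda_n$. Then $\bar\lambda$ lies in $[-0.06,\lambda_n]$ throughout step $n$.

The first term of Eq.~(\ref{eq:bar}) is convex in $\bar\lambda$. It is therefore at most $L_n$, its largest value at the ends of this range for the allowed $A$. By Jensen's inequality, the mean of the second bracket over the step is at least
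\begin{equation}
F_n=6u_nu_{n+1}+2w_nw_{n+1}-C_n .
\end{equation}
Hence
\begin{equation}
\bar\lambda(\mu_{n+1})\leq\lambda_n-(F_n-L_n)\,\Delta\leq\lambda_{n+1}.
\end{equation}
After four steps, $\lambda(10^{16}\GeV)\leq-0.0585$. This establishes Eq.~(\ref{eq:lemma}).

\subsection{Corrections to the cancellation condition}

At its own mass, each singlet adds $Y_{\ell i}Y_{\ell'i}/M_i$ to the coefficient $\kappa_{\ell\ell'}$ of the dimension-five neutrino mass operator. This coefficient runs as~\cite{AKLR}
\begin{equation}
\dot\kappa=(4\lambda+6u+2T-3g^2)\,\kappa+\tfrac12(P\kappa+\kappa P^T).
\end{equation}
Below $10^8$ GeV we have $6u-3g^2>0.7$, and a long-lived vacuum has $\lambda>-0.07$. The first bracket is therefore positive, and the heavy contributions shrink on their way down to $m_N$. Ignoring this effect only weakens Eq.~(\ref{eq:sum}).

Below $\Lambda$, only $P_{\tau\tau}$ is nonzero, so the last term acts in the same direction and does not mix flavours. Above $\Lambda$ it can mix them, by a relative amount of order $P\ln(M_i/\Lambda)/16\pi^2$. Our bound applies to each diagonal entry of $P$, so all entries are below $0.5$ up to $10^8$ GeV. Moreover, the affected contribution is suppressed by $\Lambda/M_i$, and $(\Lambda/M_i)\ln(M_i/\Lambda)\leq1/e$. The effect on the bound is below 1\%.

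Finite matching corrections have no large logarithm and are of order 1\%. Singlets above $10^8$ GeV supply at most 2.5\% of Eq.~(\ref{eq:general}) for $\Lambda\leq100$ TeV, so their running is immaterial.

\end{document}
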